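# A short proof of exponential mixing for the stochastic complex Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Odasso's exponential mixing theorem for the complex Ginzburg–Landau equation with degenerate multiplicative noise, in both the $L^2$-subcritical and the defocusing $H^1$-subcritical case. One application of Girsanov's theorem gives one inequality for the semigroup. Averaging it over one unit of time shows that the semigroup contracts an explicit seminorm. No maximal coupling, return time, small set or Harris-type theorem is used. The convergence obtained is uniform in the initial datum.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^d$ be a cube or a bounded domain with sufficiently regular boundary. We regard $L^2=L^2(D;\mathbb C)$ as a real Hilbert space, with $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and norm $\|\cdot\|$. Let $A=-\Delta$ with Dirichlet conditions, and let $0<\mu_1\le\mu_2\le\cdots$ be its eigenvalues. Let $\Pi_n$ be the projection onto the complex span $H_n$ of the first $n$ eigenfunctions, and $Q_n=I-\Pi_n$. Put $\|u\|_s=\|A^{s/2}u\|$. On $\operatorname{Dom}A^{s/2}$ we have $\|u\|_{H^s}\le C\|u\|_s$ for $0\le s\le3$.

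For $\varepsilon,\eta,\sigma>0$ and a cylindrical Wiener process $W$ on $L^2$, consider
$$
du+\big[(\varepsilon+i)Au+F(u)\big]dt=b(u)\,dW,\qquad F(z)=(\eta+i\lambda)|z|^{2\sigma}z, \tag{1}
$$
in either of two cases:

* **Case 1:** $\lambda=\pm1$ and $d\sigma<2$. The phase space is $H=L^2$.
* **Case 2:** $\lambda=1$ and $(d-2)\sigma<2$. The phase space is $H=H_0^1$.

In both cases $H^1_0\subset L^{2\sigma+2}$. Write $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm on $L^2$. We assume that for some $B,L,N$ and all $u,v\in L^2$:

* **(B1)** $\|Ab(u)\|_{HS}^2\le B$;
* **(B2)** $\|b(u)-b(v)\|_{HS}\le L\|\Pi_N(u-v)\|$;
* **(B3)** there are uniformly bounded operators $g(u):H_N\to L^2$, measurable in $u$, with $b(u)g(u)=I$ on $H_N$.

The hypotheses of [O1] imply these. There $b$ is bounded and Lipschitz with values in the Hilbert–Schmidt operators from $L^2$ to $H^2$, and depends only on $\Pi_Nu$. It is block diagonal with a uniformly invertible low block, so one can take $g=(\Pi_Nb\Pi_N)^{-1}$. As in the energy estimates of [O1], the Sobolev spaces in these hypotheses carry the Dirichlet condition.

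A *weak solution* is an adapted process, on any filtered probability space carrying $W$, that satisfies (1) in integrated form in $H^{-1}$ and has paths in
$$
C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H_0^1)\cap L^{2\sigma+2}_{loc}([0,\infty);L^{2\sigma+2}).
$$
As in [O1], we take as known that solutions starting in $H$ exist and define a Markov semigroup $P_t$ on $H$. Let $\|f\|_{\mathrm{Lip}_b(X)}$ be the sum of the supremum norm and the Lipschitz constant of $f:X\to\mathbb R$.

**Theorem.** *There is $N_0=N_0(B,\varepsilon,\eta,\sigma,D)$ such that the following holds in Cases 1 and 2 whenever (B1)–(B3) hold with $N\ge N_0$. The semigroup has a unique invariant probability measure $\nu$, and*
$$\int\|u\|_{H^2}^2\,d\nu(u)<\infty.$$
*There are $\alpha>0$ and constants $C_s$, $0\le s<2$, such that every weak solution, with any initial law on $L^2$, satisfies $u_t\in H^2$ almost surely for each $t>0$, and*
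$$
\big|\mathbb Ef(u_t)-\nu(f)\big|\le C_s\,e^{-\alpha(1-s/2)t}\,\|f\|_{\mathrm{Lip}_b(H^s)}. \tag{2}
$$

In particular, $P_t^*\mu\to\nu$ at this rate in the dual norm of $\mathrm{Lip}_b(H^s)$ for every probability measure $\mu$ on $H$. Also, $\nu$ is the only stationary law of a weak solution in $L^2$.

### Previous results and proofs

Odasso [O1, Theorem 2.1] proved this with an additional factor $1+\mathbb E\|u_0\|^2$ in the convergence estimate, under the stronger hypotheses above, and with $\sigma<3/2$ in Case 1. His proof builds on work of Mattingly and of Kuksin and Shirikyan. It concatenates two kinds of maximal couplings with energy cut-offs, and estimates the successive coupling, decoupling and return times. His later criterion [O2] allows more general noise but keeps this renewal structure.

The shortest general method I know is that of Butkovsky, Kulik and Scheutzow [BKS]. It starts from a controlled copy of the process and needs two total variation bounds, one for nearby points and one on a level set of a Lyapunov function. The coupling and gluing lemmas convert these into a local Wasserstein contraction and a "$d$-small" set. The weak Harris theorem of Hairer, Mattingly and Scheutzow [HMS] then gives the rate. The SPDE examples in [BKS] have additive noise, and I do not know of a place where the method is carried out for the full theorem above. Doing so would require PDE estimates like those below in addition to this machinery.

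### What is new

The contribution is the proof. It has three simplifications.

1. **One inequality replaces the ergodic machinery.** Inequality (10) treats nearby and distant points at once. Its average over the positions at time $1$ gives a global contraction. Section 4 contains this entire argument, using only Girsanov's theorem and Jensen's inequality.
2. **Each a priori bound is Itô's formula for one explicit function.** A time weight makes the exponential moment independent of the initial datum, so no recurrence argument is needed. There are no energy cut-offs or pathwise tail estimates.
3. **The two cases are treated together.** Differences of solutions are estimated only in $L^2$. The $H^2$ bound comes directly from the Lyapunov function.

The proof also removes the dependence on the initial datum, the block structure of $b$ and the restriction $\sigma<3/2$.

Several ingredients are known, and all are reproved here. The energy in Case 2 and the one-sided bound (4) are in [O1]. Feedback on the low modes combined with Girsanov's theorem appears in [H1, O2, GMR]. Exponentially weighted distances appear in [HM, BKS]. Two-seminorm inequalities go back to Doeblin and Fortet, and our seminorm is a weighted version of the one in [HM, §2], where an unweighted gradient bound and a separate irreducibility hypothesis are assumed. Superlinear damping was used to obtain uniform rates for reaction–diffusion equations in [H2].

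We work with Galerkin approximations, where all the stochastic calculus is classical, and pass to the limit in Section 5. In Sections 2 and 3, the constants $C,c,C_0,c_0,\kappa$ depend only on $B,\varepsilon,\eta,\sigma,D$. Afterwards constants may also depend on $L$ and $\sup\|g\|$. They never depend on the Galerkin dimension or on the initial data.

## 2. The nonlinearity

Subcriticality lets us fix a finite $k\ge2$ with
$$H\subset L^k,\qquad k>d\sigma .$$
In Case 1 take $k=2$. In Case 2 take $k=2d/(d-2)$ if $d\ge3$, and $k=2\sigma+2$ if $d\le2$. Set
$$q=k(\sigma+1),\qquad S(u)=\|u\|_{L^q}^{2\sigma+2}=\big\||u|^{\sigma+1}\big\|_{L^k}^2 .$$

**Lemma 1.** *For $u\in H_0^1\cap L^q$, $r,v\in H_0^1$ and $\delta>0$,*
$$\int|u|^{2\sigma}|r|^2\le\delta\|r\|_1^2+\big(\delta S(u)+C_\delta\big)\|r\|^2, \tag{3}$$
$$-\langle F(u)-F(v),u-v\rangle\le C\int|u|^{2\sigma}|u-v|^2. \tag{4}$$

*Proof.* Let $1/\ell=1/2-\sigma/q$ and $\theta=d\sigma/q$, so that $\theta<1/(\sigma+1)$. The Gagliardo–Nirenberg inequality gives $\|r\|_{L^\ell}\le C\|r\|_1^\theta\|r\|^{1-\theta}$. By Hölder's inequality,
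$$
\int|u|^{2\sigma}|r|^2\le\|u\|_{L^q}^{2\sigma}\|r\|_{L^\ell}^2
\le C\big(\|r\|_1^2\big)^{\theta}\big(S(u)\|r\|^2\big)^{\frac{\sigma}{\sigma+1}}\big(\|r\|^2\big)^{\frac1{\sigma+1}-\theta}.
$$
The three exponents are positive and sum to $1$, so Young's inequality gives (3).

For (4), it suffices to show that
$$-\operatorname{Re}\big[(F(z)-F(w))\overline{(z-w)}\big]\le C|z|^{2\sigma}|z-w|^2\qquad(z,w\in\mathbb C).$$
This is clear for $z=0$. Otherwise, scaling and rotation reduce it to $z=1$. The left side is then asymptotic to $-\eta|w|^{2\sigma+2}$ as $|w|\to\infty$, so it is negative outside a large disc. On that disc $F$ is Lipschitz. ∎

## 3. Estimates for the Galerkin system

Fix $n\ge N$. In Sections 3 and 4, $u_t=u_t^x$ is the solution in $H_n$ of
$$
du+\big[(\varepsilon+i)Au+\Pi_nF(u)\big]dt=\Pi_nb(u)\,dW,\qquad u_0=x\in H_n. \tag{5}
$$
The coefficients are locally Lipschitz and the drift of $\|u\|^2$ is bounded above, so the solution is unique and global. Let $P^n_t$ be its semigroup and $\mathcal L$ its generator. Itô's formula, localization and Fatou's lemma give the usual rule:

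**(I)** If $\Phi\ge0$ is $C^{1,2}$ and $(\partial_t+\mathcal L)\Phi\le a\Phi$, then $\mathbb E\Phi(t,u_t)\le e^{at}\Phi(0,x)$.

Define the energy on $H$ by
$$
\mathcal H(u)=\tfrac12\|u\|^2\ \ \text{(Case 1)},\qquad
\mathcal H(u)=\tfrac12\|u\|_1^2+\tfrac1{2\sigma+2}\int|u|^{2\sigma+2}\ \ \text{(Case 2)}.
$$
Let $\mathcal H'$ be the gradient of its restriction to $(H_n,\|\cdot\|)$, and put
$$\mathcal D=\|\mathcal H'\|^2+S,\qquad \gamma=\tfrac12+\tfrac1{2\sigma+2}<1.$$
Since $\mathcal H$ is convex and $\mathcal H(0)=0$,
$$
\mathcal H(u)\le\|\mathcal H'(u)\|\,\|u\|\le C\mathcal D(u)^\gamma. \tag{6}
$$

**Lemma 2.** *There are $\kappa,c_0>0$ such that $V=e^{\kappa\mathcal H}$ satisfies*
$$\mathcal LV^a\le aV^a\,(C-2c_0\mathcal D)\qquad(0\le a\le2). \tag{7}$$

*Proof.* We first show $\mathcal L\mathcal H\le C-c\mathcal D$. In Case 1 this follows from $\mathcal H'=u$ and $\mathcal L\mathcal H\le-\varepsilon\|u\|_1^2-\eta S+C$.

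In Case 2, let $G=\Pi_n(|u|^{2\sigma}u)$. Then $\mathcal H'=Au+G$, and the drift in (5) is $-i\mathcal H'-\varepsilon Au-\eta G$. Its scalar product with $\mathcal H'$ is
$$-\varepsilon\|Au\|^2-\eta\|G\|^2-(\varepsilon+\eta)\langle Au,G\rangle.$$
This is at most $-c\mathcal D$, because integration by parts and $H_0^1\subset L^k$ give
$$
\langle Au,G\rangle\ge\int|u|^{2\sigma}|\nabla u|^2\ge(\sigma+1)^{-2}\big\|\nabla|u|^{\sigma+1}\big\|^2\ge cS(u).
$$
For the Itô correction, Hölder's inequality and $H_0^1\subset L^{2\sigma+2}$ give
$$\mathcal H''(u)[\phi,\phi]\le\|\phi\|_1^2+(2\sigma+1)\int|u|^{2\sigma}|\phi|^2\le C(1+\mathcal H(u))\|\phi\|_1^2.$$
By (B1) and (6), the correction is at most $C(1+\mathcal D^\gamma)$. It is absorbed since $\gamma<1$.

Finally,
$$\mathcal LV^a=a\kappa V^a\big(\mathcal L\mathcal H+\tfrac{a\kappa}2\|b^*\mathcal H'\|^2\big),$$
and $\|b^*\mathcal H'\|^2\le C\mathcal D$. Take $\kappa$ small. ∎

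**Lemma 3.** *For every $x\in H_n$,*
$$
\mathbb E\,V(u_1^x)^2\le C,\qquad\qquad \mathbb E\|u_t^x\|_2^2\le
\begin{cases}Ct^{-3}V(x),&0<t\le1,\\ C,&t\ge2.\end{cases} \tag{8}
$$

*Proof.* Let $m=1/(1-\gamma)$ and $\Phi=V^{2t^m}$ for $0\le t\le1$. By (6), $t^{m-1}\mathcal H\le C(t^m\mathcal D)^\gamma$. Hence (7) gives
$$
(\partial_t+\mathcal L)\Phi\le2\Phi\big(\kappa mt^{m-1}\mathcal H+C-2c_0t^m\mathcal D\big)\le C\Phi .
$$
Since $\Phi(0,\cdot)=1$, rule (I) gives the first bound.

For the second, let $j=0$ in Case 1 and $j=1$ in Case 2. Any fixed positive power of $\|u\|_j$ is at most $CV(u)$. Put $p=4\sigma+2$ and $\beta=\max\{j,\,d\sigma/(2\sigma+1)\}$. Then $\beta<2$ and $H^\beta\subset L^p$. For $u\in H_n$ we have $F(u)\in H_0^1$, and Hölder's inequality and interpolation give
$$
\|F(u)\|_1\le C\|u\|_{L^p}^{2\sigma}\|\nabla u\|_{L^p}\le C\|u\|_\beta^{2\sigma}\|u\|_{\beta+1}\le C\|u\|_j^{2\sigma+1-\vartheta}\|u\|_3^{\vartheta},
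$$
where
$$\vartheta=\frac{1+(2\sigma+1)(\beta-j)}{3-j}.$$
This equals $(1+d\sigma)/3$ in Case 1 and $\frac12\max\{1,(d-2)\sigma\}$ in Case 2. Thus $\vartheta<1$, and Young's inequality gives
$$
\mathcal L\|u\|_2^2\le-2\varepsilon\|u\|_3^2+2\|u\|_3\|F(u)\|_1+B\le-\varepsilon\|u\|_3^2+CV.
$$
Also,
$$3t^2\|u\|_2^2\le3\big(t^3\|u\|_3^2\big)^{2/3}\|u\|^{2/3}\le\varepsilon t^3\|u\|_3^2+CV.$$
So $\Phi=t^3\|u\|_2^2+V$ satisfies $(\partial_t+\mathcal L)\Phi\le C\Phi$ for $t\le1$, and (I) gives the bound for $t\le1$. For $t\ge2$, the Markov property now gives $P^n_t\|\cdot\|_2^2\le CP^n_{t-2}P^n_1V\le C$. ∎

Define the nonsymmetric weighted distance
$$\rho(x,y)=V(x)^{1/2}\|x-y\|\ \ge\ \|x-y\|.$$
For $y\in H_n$ and $K>0$, let $v$ solve
$$
dv+\big[(\varepsilon+i)Av+\Pi_nF(v)\big]dt=\Pi_nb(v)\,dW+K\Pi_N(u-v)\,dt,\qquad v_0=y.
$$
It is global because the drift of $\|v\|^2$ is at most $C+K\|u\|^2$.

**Lemma 4.** *There are $N_0=N_0(B,\varepsilon,\eta,\sigma,D)$ and $K=K(L,B,\varepsilon,\eta,\sigma,D)$ such that, for $N\ge N_0$,*
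$$\mathbb E\rho(u_t,v_t)^2\le e^{-2t}\rho(x,y)^2. \tag{9}$$

*Proof.* Let $r=u-v$, and evaluate $V,\mathcal D,\mathcal H'$ at $u$. By Lemma 1 and (B2), the drift of $\|r\|^2$ is at most
$$-\varepsilon\|r\|_1^2+(c_0\mathcal D+C)\|r\|^2+(L^2-2K)\|\Pi_Nr\|^2.$$
By (7), the drift of $V$ is at most $V(C-2c_0\mathcal D)$. The covariation of $V$ and $\|r\|^2$ has density
$$
\begin{aligned}
2\kappa V\big\langle b(u)^*\mathcal H',(b(u)-b(v))^*r\big\rangle
&\le CLV\mathcal D^{1/2}\|r\|\,\|\Pi_Nr\|\\
&\le V\big(c_0\mathcal D\|r\|^2+CL^2\|\Pi_Nr\|^2\big).
\end{aligned}
$$
In the product rule the terms containing $\mathcal D$ cancel. The drift of $V\|r\|^2$ is therefore at most
$$V\big(C_0\|r\|^2-\varepsilon\mu_{N+1}\|Q_Nr\|^2+(C_0L^2-2K)\|\Pi_Nr\|^2\big).$$
Choose $N_0$ with $\varepsilon\mu_{N_0+1}\ge C_0+2$, and set $2K=C_0L^2+C_0+2$. The drift is then at most $-2V\|r\|^2$. Apply (I) to the diffusion $(u,v)$. ∎

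From now on $N\ge N_0$.

## 4. The contraction

For a bounded function $f:H_n\to\mathbb R$, put
$$\operatorname{osc}f=\sup f-\inf f,\qquad[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\rho(x,y)}.$$

**Proposition 5.** *There is $C_1\ge1$ such that, for bounded $f$ with $[f]<\infty$, all $t\ge0$ and all $x,y\in H_n$,*
$$
|P^n_tf(x)-P^n_tf(y)|\le\big(1-e^{-C_1(\rho+\rho^2)}\big)\operatorname{osc}f+e^{-t}\rho\,[f],\qquad\rho=\rho(x,y). \tag{10}
$$

*Proof.* By (B3), the feedback term in the equation for $v$ equals $\Pi_nb(v)h\,dt$, where $h=Kg(v)\Pi_N(u-v)$. By (9), $\mathbb E\int_0^\infty\|h\|^2\le C\rho^2$. Hence
$$Z_t=\exp\Big(-\int_0^t\langle h,dW\rangle-\frac12\int_0^t\|h\|^2\Big)$$
satisfies $\mathbb E|\log Z_t|\le C_1(\rho+\rho^2)$, by the Itô isometry.

We may assume $\inf f=0$. Let $\tau_R$ be the first time that $\int_0^\cdot\|h\|^2$ reaches $R$. By Girsanov's theorem, $W+\int_0^{\cdot\wedge\tau_R}h$ is a cylindrical Wiener process on $[0,t]$ under the probability $Z_{t\wedge\tau_R}\mathbb P$. Up to time $t\wedge\tau_R$, $v$ is the solution of (5) started from $y$ and driven by this process. Therefore $\mathbb E[Z_tf(v_t);\tau_R>t]\le P_t^nf(y)$. Letting $R\to\infty$ gives $\mathbb E[Z_tf(v_t)]\le P^n_tf(y)$, and so
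$$
P^n_tf(x)-P^n_tf(y)\le\mathbb E\big[f(u_t)-f(v_t)\big]+\mathbb E\big[(1-Z_t)f(v_t)\big].
$$
By (9), the first term is at most $e^{-t}\rho[f]$. Since $1-Z_t\le1-e^{-|\log Z_t|}$, Jensen's inequality bounds the second by $(1-e^{-\mathbb E|\log Z_t|})\operatorname{osc}f$. The same argument for $-f$ gives the opposite bound. ∎

**Proposition 6.** *There are $C,\alpha>0$ such that, for $f\in\mathrm{Lip}_b(L^2)$ and $t\ge0$,*
$$
\operatorname{osc}P_t^nf\le Ce^{-\alpha t}\|f\|_{\mathrm{Lip}_b(L^2)},\qquad[P^n_tf]\le C\|f\|_{\mathrm{Lip}_b(L^2)}. \tag{11}
$$

*Proof.* Define
$$\|f\|_*=\max\Big\{\operatorname{osc}f,\ \frac{[f]}{4C_1}\Big\},$$
and suppose $\|f\|_*\le1$. Considering $\rho\le1$ and $\rho>1$ separately, we see that $1-e^{-C_1(\rho+\rho^2)}\le2C_1\rho$. So dividing (10) by $\rho$ gives
$$\frac{[P_T^nf]}{4C_1}\le\frac12+e^{-T}\qquad(T\ge0). \tag{12}$$

Next let $X=u_1^x$ and $Y=u_1^y$ be solutions of (5) driven by the same noise. Since $\rho(X,Y)^2\le C(V(X)^2+V(Y)^2)$, Lemma 3 gives
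$$\mathbb E\big[\rho(X,Y)+\rho(X,Y)^2\big]\le M,$$
with $M$ independent of $x,y,n$. For $T\ge1$,
$$P_T^nf(x)-P_T^nf(y)=\mathbb E\big[P^n_{T-1}f(X)-P^n_{T-1}f(Y)\big].$$
Averaging (10) over $(X,Y)$ and using Jensen's inequality gives
$$\operatorname{osc}P^n_Tf\le1-e^{-C_1M}+4C_1Me^{1-T}. \tag{13}$$

Fix $T$ so large that the right sides of (12) and (13) are both less than $1$. By homogeneity,
$$\|P_T^nf\|_*\le e^{-\alpha T}\|f\|_*$$
for some $\alpha>0$. Iterate this. Since $P^n_t$ does not increase the oscillation and $\|f\|_*\le2\|f\|_{\mathrm{Lip}_b(L^2)}$, we obtain the first bound in (11). The second follows from (12). ∎

## 5. Passage to the limit

We use the standard Itô formula for the squared norm [GS, Theorem 2.1], in the following form. Let $p=2\sigma+2$, with conjugate exponent $p'$. Let $r$ be adapted, with paths in the class of weak solutions, and suppose $dr=(a_1+a_2)dt+\Gamma\,dW$. Assume that the coefficients are progressively measurable, that $a_1\in L^2_{loc}(H^{-1})$ and $a_2\in L^{p'}_{loc}(L^{p'})$ almost surely, and that $\|\Gamma\|_{HS}$ is bounded. Then
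$$d\|r\|^2=\big(2\langle a_1+a_2,r\rangle+\|\Gamma\|_{HS}^2\big)dt+2\langle r,\Gamma\,dW\rangle.$$

**Lemma 7.** *Let $u$ be a weak solution of (1) with $u_0\in H$ almost surely. Let $u^n$ solve (5) with the same noise and with $u^n_0=\Pi_nu_0$. Then $\|u_t-u^n_t\|\to0$ in probability for every $t$.*

*Proof.* Let $r=u-u^n$. We have
$$\langle F(u)-\Pi_nF(u^n),r\rangle=\langle F(u)-F(u^n),r\rangle+\langle F(u^n),Q_nu\rangle,$$
$$\|b(u)-\Pi_nb(u^n)\|_{HS}^2\le L^2\|r\|^2+B\mu_{n+1}^{-2}.$$
Apply Lemma 1 with $u^n$ as the weight. This gives
$$d\|r\|^2\le\big(J_n\|r\|^2+R_n\big)dt+d(\text{local martingale}), \tag{14}$$
where
$$J_n=C(1+S(u^n)),\qquad R_n=2|\langle F(u^n),Q_nu\rangle|+B\mu_{n+1}^{-2}.$$

The inequality $\mathcal L\mathcal H\le C-c\mathcal D$ from the proof of Lemma 2 gives
$$\mathbb E\Big[\int_0^tJ_n\,\Big|\,u_0\Big]\le C\big(t+\mathcal H(\Pi_nu_0)\big).$$
Since $\sup_n\mathcal H(\Pi_nu_0)<\infty$ almost surely, the sequence $\int_0^tJ_n$ is bounded in probability. By Cauchy–Schwarz and (3),
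$$
|\langle F(u^n),Q_nu\rangle|\le C\Big(\int|u^n|^{2\sigma+2}\Big)^{\frac12}\Big(\int|u^n|^{2\sigma}|Q_nu|^2\Big)^{\frac12}
\le C\big(J_n^{1/2}\|Q_nu\|_1+J_n\|Q_nu\|\big).
$$
Almost surely, $\int_0^t\|Q_nu\|_1^2\to0$ by dominated convergence, and $\sup_{[0,t]}\|Q_nu\|\to0$ by Dini's theorem. Hence
$$\xi_n(t):=\|Q_nu_0\|^2+\int_0^tR_n\longrightarrow0\quad\text{in probability}.$$

By (14), the nonnegative process $Y_n(t)=e^{-\int_0^tJ_n}\|r_t\|^2$ is at most $\xi_n(t)$ plus a local martingale starting at $0$. Stopping when $\xi_n\ge\delta$ and using Fatou's lemma gives $\mathbb E[Y_n(t);\xi_n(t)<\delta]\le\delta$ for every $\delta>0$. Thus $Y_n(t)\to0$ in probability. Since $\int_0^tJ_n$ is bounded in probability, $\|r_t\|\to0$ in probability. ∎

### Proof of the Theorem

**Limits of the estimates.** By Lemma 7, $P_t^nf(\Pi_nx)\to P_tf(x)$ for $x\in H$ and $f\in\mathrm{Lip}_b(L^2)$. Also $V(\Pi_nx)\to V(x)$. So (11) holds for $P_t$ on $H$, and in particular $P_tf$ is continuous on $H$.

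The function $\|\cdot\|_2$, extended by $+\infty$ outside $\operatorname{Dom}A$, is lower semicontinuous on $L^2$. By Fatou's lemma, the $H^2$ bounds in (8) hold for (1) and every $x\in H$.

For any weak solution with $u_0\in H$ almost surely, Lemma 7 and bounded convergence also give
$$\mathbb Ef(u_t)=\lim_n\mathbb EP^n_tf(\Pi_nu_0)=\mathbb EP_tf(u_0). \tag{15}$$

**The invariant measure.** By (8) and the compactness of $\operatorname{Dom}A\subset H$, the averages $\frac1R\int_2^{R+2}P_t^*\delta_0\,dt$ are tight on $H$. Let $\nu$ be a limit point as $R\to\infty$. Then $\int\|u\|_2^2\,d\nu\le C$.

For $f\in\mathrm{Lip}_b(L^2)$, both $f$ and $P_tf$ are bounded and continuous on $H$. Their integrals against the averages differ by $O(1/R)$, so $\nu(P_tf)=\nu(f)$. Such $f$ determine Borel measures on $H$, so $\nu$ is invariant. For every probability measure $\mu$ on $H$,
$$
|\mu(P_tf)-\nu(f)|=|\mu(P_tf)-\nu(P_tf)|\le\operatorname{osc}P_tf\le Ce^{-\alpha t}\|f\|_{\mathrm{Lip}_b(L^2)}. \tag{16}
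$$
This also proves uniqueness.

**Arbitrary weak solutions.** Let $u$ be a weak solution with $u_0\in L^2$. By Fubini's theorem, $\mathbb P(u_\tau\in H_0^1)=1$ for almost every $\tau>0$. For such $\tau$ and $t>\tau$, (15) applied to $u_{\tau+\cdot}$ shows that
$$\operatorname{Law}(u_t)=P_{t-\tau}^*\operatorname{Law}(u_\tau).$$
Choosing $\tau$ with $t-\tau\le1$, we see from (8) that $u_t\in\operatorname{Dom}A$ almost surely. Choosing instead $\tau<1$, we get from (8) and (16), for $t\ge3$,
$$
\mathbb E\|u_t\|_2^2\le C,\qquad|\mathbb Ef(u_t)-\nu(f)|\le Ce^{-\alpha t}\|f\|_{\mathrm{Lip}_b(L^2)}. \tag{17}
$$

**Test functions on $H^s$.** Let $0\le s<2$ and $\|f\|_{\mathrm{Lip}_b(H^s)}\le1$. For $\Lambda\ge1$, let $\Pi$ be the spectral projection of $A$ onto the eigenvalues at most $\Lambda$. Then
$$\|f\circ\Pi\|_{\mathrm{Lip}_b(L^2)}\le C_s\Lambda^{s/2},\qquad|f(w)-f(\Pi w)|\le C_s\Lambda^{s/2-1}\|w\|_2.$$
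By (17) and the $H^2$ moment of $\nu$, for $t\ge3$,
$$|\mathbb Ef(u_t)-\nu(f)|\le C_s\Lambda^{s/2}\big(e^{-\alpha t}+\Lambda^{-1}\big).$$
Taking $\Lambda=e^{\alpha t}$ gives (2) for $t\ge3$. For $t<3$ the left side of (2) is at most $2$, so it suffices to enlarge $C_s$. ∎
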